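\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\glnr{{GL_n(\R)}}
\newcommand\glnq{{GL_n(\Q)}}
\newcommand\glnz{{GL_n(\Z)}}
\newcommand\pt[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Path Reversal and Graphs of $\Z^n$s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Whyte's quasi-isometry classification of groups acting cocompactly on bushy trees with virtually $\Z^n$ stabilizers. The main step, matching two trees over $\glnr$, is done by lifting a finite path forwards in one tree and backwards in the other.
\end{abstract}

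\maketitle

\section*{Introduction}

Fix $n\ge 1$. By a {\bf graph of $\Z^n$s} we mean the fundamental group $G$ of a finite graph of groups whose vertex and edge groups are commensurable to $\Z^n$ and whose Bass-Serre tree $T$ has infinitely many ends. Conjugation on a vertex group gives the modular homomorphism $h:G\to\glnq$. On the large scale $G$ is a family of copies of $\R^n$ indexed by $T$, and $h$ records how the norm varies from one copy to another. Two such groups have {\bf Hausdorff equivalent holonomy} if some $\glnr$-conjugate of $h(G)$ is at finite Hausdorff distance from $h'(G')$. Our purpose is to prove the following theorem of Whyte \cite[Theorem 0.1]{W}.

\begin{theorem}\label{main}
\begin{enumerate}
\item Quasi-isometric graphs of $\Z^n$s have Hausdorff equivalent holonomy.
\item The following three classes of graphs of $\Z^n$s are disjoint and invariant under quasi-isometry:
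\begin{itemize}
\item the {\bf proper} ones, which are virtually $\Z^n\rtimes F$ with $F$ a free subgroup of $\glnz$;
\item the {\bf parabolic} ones, which are virtually ascending HNN extensions of $\Z^n$;
\item the {\bf folded} ones, which are all the others.
\end{itemize}
\item Two folded groups with Hausdorff equivalent holonomy are quasi-isometric. So are two proper groups with Hausdorff equivalent holonomy.
\end{enumerate}
\end{theorem}

For the classification within the parabolic class, \cite{W} refers to the theorem of Farb and Mosher \cite{FM}, and so do we.

The substantial part of Theorem \ref{main} is the folded case of (3). It requires a quasi-isometry $T\to T'$ compatible with the maps of both trees to $\glnr$. The case $n=1$ is in \cite{WBS}. The general construction is in \cite[\S3]{W}, and Whyte gave a more detailed account, for vertex groups $\Z^n$, in \cite[Appendix A]{Car}. It embeds an infinite model tree in $T$, fills $T$ with a forest of such copies, and then rearranges the edges between the copies into a standard pattern. In \cite{W} the last step rests on the existence of bounded displacement bijections between nets in a non-amenable space \cite{Wam}.

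We replace all of this by one finite move. Given a vertex of each tree, join their images in $\glnr$ by a path. Lift the path below the first vertex, and lift its reverse below the second. The branches which leave the two lifts then pair off in opposite order, with an error that does not depend on how far apart the original images were. The move can therefore be repeated on each pair of branches, and the error never accumulates (section \ref{sec:lifting}).

The remaining steps are also done directly. We put coordinates on the group itself, so that no model spaces, structure groups or cohomological classification of bundles are needed (section \ref{sec:fibers}). We read off the three classes from amenability and the kernel of $h$ (section \ref{sec:types}).

The outline of the proof is Whyte's. So are the rescaling and differentiation in Proposition \ref{reduction} and the notion of directed path lifting. Lemmas \ref{folded} and \ref{dpl} are variants of steps in \cite{W} and \cite[Appendix A]{Car}. All of these are proved here. Building a map of trees from finite pieces is also a familiar method: see \cite{GZ}, and \cite{Cas}, where a height error has to be kept bounded. We have not seen the reversal of paths elsewhere. Apart from standard facts, the only result we quote is that quasi-isometries respect vertex spaces (Theorem \ref{msw}). This is due to Mosher, Sageev and Whyte, and is likewise quoted in \cite{W}.

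\subsection{Notation}

Trees are identified with their vertex sets, and groups carry left invariant word metrics. The tree $T$ is locally finite. We replace it by its minimal invariant subtree, which is coarsely dense in it. Then $T$ has no leaves, and its branch points are coarsely dense. Fix a root $o\in T$ and a finite index subgroup $A=\Z^n$ of the stabilizer $G_o$. The map $h$ is defined by $gag^{-1}=h(g)a$ for $a\in A\cap g^{-1}Ag$. Replacing $A$ by a commensurable copy of $\Z^n$ in $G$ only conjugates $h$. Put
$$H=h(G),\qquad K=\ker h\supseteq A.$$
Primes refer to a second group $G'$.

On $\glnr$ we use $d(a,b)=\log\max(\|a^{-1}b\|,\|b^{-1}a\|)$. This is a continuous left invariant pseudometric whose closed balls are compact, and all such give the same notion of finite Hausdorff distance. Right multiplication by $L^{-1}$ moves points a bounded amount. So Hausdorff equivalence of holonomy means that $LH$ is at finite Hausdorff distance from $H'$ for some $L\in\glnr$.

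Maps $\mu:X\to Z$ and $\mu':X'\to Z$ are {\bf quasi-isometric over $Z$} if there is a quasi-isometry $\phi:X\to X'$ with $\mu'\phi$ at bounded distance from $\mu$. Two variable points are {\bf near} each other if their distance is bounded independently of the variables. We use the standard criterion that a map between connected graphs, or between normed spaces, is a quasi-isometry if its image is coarsely dense and each of $d(x,y)$, $d(fx,fy)$ is bounded in terms of the other. The constants depend only on these bounds.

\section{Fibers and Holonomy}\label{sec:fibers}

\subsection{Coordinates}

Let $\Delta\ni o$ be a set of representatives for the finitely many orbits of vertices. For each vertex $z$ adjacent to a vertex of $\Delta$ choose $u_z\in G$ with $z\in u_z\Delta$. Define $s:T\to G$, with $v\in s(v)\Delta$ for all $v$, by induction from $s(o)=1$: if $w$ is a child of $v$, put $s(w)=s(v)u_z$ where $z=s(v)^{-1}w$. Then $s$ is Lipschitz, $s(v)o$ is near $v$, and $g\in s(go)G_o$ for all $g\in G$.

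The {\bf holonomy} is the Lipschitz map $\lambda=h\circ s:T\to H$. Since $h(G_o)$ is finite,
\begin{equation}\label{equiv}
\sup_{g\in G} d(\lambda(go),h(g))<\infty .
\end{equation}
In particular $\lambda(T)$ is coarsely dense in $H$.

For $x\in\R^n$ let $[x]\in A$ be obtained by rounding down the coordinates of $x$. For $v\in T$ put
$$\pt vx=s(v)\,[\lambda(v)^{-1}x]\in G,\qquad |x|_v=|\lambda(v)^{-1}x|.$$
Note that $\pt vx o=s(v)o$ is near $v$.

\begin{lemma}\label{coord}
\begin{enumerate}
\item Every $g\in G$ is near an element of the form $\pt{go}x$.
\item On any family of pairs, $d(\pt vx,\pt wy)$ is bounded if and only if both $d(v,w)$ and $|x-y|_v$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $g\in s(go)G_o$ and $A$ has finite index in $G_o$.

For (2), first observe that for each fixed $u\in G$,
\begin{equation}\label{commute}
\sup_{x\in\R^n} d(u[x],[h(u)x])<\infty .
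\end{equation}
Indeed, $x$ is near some $a\in A\cap u^{-1}Au$, and $ua$ is at distance $d(1,u)$ from $uau^{-1}=h(u)a$.

The orbit map $G\to T$ is Lipschitz, so either condition in (2) bounds $d(v,w)$. Assume this bound. Then $u=s(v)^{-1}s(w)$ ranges over a finite set, and $h(u)=\lambda(v)^{-1}\lambda(w)$. By \eqref{commute}, $\pt wy=s(v)u[\lambda(w)^{-1}y]$ is near $\pt vy$. Finally, $d(\pt vx,\pt vy)=d([\lambda(v)^{-1}x],[\lambda(v)^{-1}y])$ is bounded exactly when $|x-y|_v$ is.
\end{proof}

\subsection{Reduction to the trees}

\begin{theorem}[Mosher--Sageev--Whyte]\label{msw}
If $f:G\to G'$ is a quasi-isometry between graphs of $\Z^n$s, there is a quasi-isometry $\phi:T\to T'$ with $\sup_{g} d(f(g)o',\phi(go))<\infty$.
\end{theorem}

This comes from \cite{MSW1}, which builds on \cite{FM}. In the form stated it is a special case of \cite[Theorems 1.6 and 1.7]{MSW2}. In the terminology used there, $T$ is a single bushy raft, and making the graph of groups irreducible changes $T$ only by an equivariant quasi-isometry.

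\begin{proposition}\label{reduction}
The groups $G$ and $G'$ are quasi-isometric if and only if, for some $L\in\glnr$, the maps $L\lambda$ and $\lambda'$ are quasi-isometric over $\glnr$.
\end{proposition}

\begin{proof}
The second condition says that there are a quasi-isometry $\phi:T\to T'$, a linear map $L$ and a constant $k$ with
\begin{equation}\label{norms}
k^{-1}|x|_v\le |Lx|_{\phi v}\le k|x|_v\qquad\text{for all } v\in T,\ x\in\R^n.
\end{equation}
Given these, choose $\pt vx$ near each $g\in G$ and send $g$ to $\pt{\phi v}{Lx}\in G'$. By Lemma \ref{coord}, applied in both groups, this map has coarsely dense image, and a family of pairs is at bounded distance exactly when its image is. So it is a quasi-isometry.

Conversely, let $f:G\to G'$ be a quasi-isometry, and take $\phi$ from Theorem \ref{msw}. By Lemma \ref{coord} there are maps $f_v:\R^n\to\R^n$ such that $f\pt vx$ is near $\pt{\phi v}{f_v(x)}$, and each of $|x-y|_v$ and $|f_v(x)-f_v(y)|_{\phi v}$ is bounded in terms of the other, uniformly in $v$. The $f_v$ are also uniformly coarsely onto. Indeed, any $\pt{\phi v}{x'}$ is near some $f\pt wx$; this forces $w$ to be near $v$, and so $f\pt wx$ is near $f\pt vx$. Hence the $f_v$ are quasi-isometries from $|\cdot|_v$ to $|\cdot|_{\phi v}$ with a common multiplicative constant $k$.

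For fixed $v$, the distance from $\pt vx$ to $\pt ox$ is bounded independently of $x$, so $f_v-f_o$ is bounded. Thus there are constants $C_v$ with
$$k^{-1}|x-y|_v-C_v\le |f_o(x)-f_o(y)|_{\phi v}\le k|x-y|_v+C_v .$$
Let $f_\infty(x)$ be the limit of the bounded sequence $f_o(jx)/j$, $j=1,2,\dots$, along a fixed nonprincipal ultrafilter. Then $f_\infty$ satisfies the same inequalities with every $C_v=0$. By Rademacher's theorem it is differentiable at some point, and its derivative $L$ there satisfies \eqref{norms}.
\end{proof}

\section{The Three Classes}\label{sec:types}

We use the following remark twice. Let $P$ contain $P_0\cong\Z^n$ with finite index, and let $e=[P:P_0]!$. The subgroup generated by all $e$-th powers in $P$ lies between $eP_0$ and $P_0$. It is therefore a finite index copy of $\Z^n$, and every endomorphism of $P$ maps it into itself. We call it a {\bf power subgroup}.

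\subsection{Parabolic Groups}

The next lemma is well known; compare \cite[\S9]{FM} and \cite{CV}.

\begin{lemma}\label{parabolic}
The following are equivalent: {\rm(a)} $G$ is parabolic; {\rm(b)} $G$ is amenable; {\rm(c)} $G$ fixes an end of $T$.
\end{lemma}

\begin{proof}
Ascending HNN extensions of $\Z^n$ are solvable, so (a) implies (b). A group which acts on a tree and has no non-Abelian free subgroup preserves a vertex, an edge, a line or an end \cite{PV}. The first three are impossible for a cocompact action on a tree with infinitely many ends, so (b) implies (c).

Suppose $G$ fixes the end $\xi$. Signed translation length towards $\xi$ is a homomorphism $\beta:G\to\Z$, and each element of its kernel fixes some ray to $\xi$ pointwise. As $G$ is finitely generated and fixes no vertex, $\beta\neq0$. Choose $t$ so that $\beta(t)$ is the positive generator of $\beta(G)$, and let $P$ be the stabilizer of a vertex on the axis of $t$. Then $t^{-1}Pt\subseteq P$ and $\ker\beta=\bigcup_{j\ge0} t^jPt^{-j}$. If $N$ is a power subgroup of $P$, then $t^{-1}Nt\subseteq N$, and the increasing union $N_\infty=\bigcup_{j\ge0} t^jNt^{-j}$ has index at most $[P:N]$ in $\ker\beta$. So $N_\infty\rtimes\langle t\rangle$, which is an ascending HNN extension of $N$, has finite index in $G$.
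\end{proof}

\subsection{Proper Groups}

Note that $[K:A]$ is finite if and only if the orbit $Ko$ is finite.

\begin{lemma}\label{proper}
The following are equivalent: {\rm(a)} $G$ is proper; {\rm(b)} $[K:A]$ is finite; {\rm(c)} $d(v,w)$ is bounded in terms of $d(\lambda v,\lambda w)$. Proper groups are not amenable.
\end{lemma}

\begin{proof}
Assume (a), and let $G_0=N\rtimes F$ be the given finite index subgroup, with $N\cong\Z^n$. If $N$ contained a hyperbolic element, its axis would be the only $N$-invariant line. The cocompact group $G_0$ would then preserve this line, which is impossible. So $N$ fixes a vertex \cite{Se}, and is therefore commensurable with $A$. Computing $h$ on $N$ gives $K\cap G_0=N$, and (b) follows.

Assume (b), and let $N\subseteq A$ be a power subgroup of $K$. It is normal in $G$, so it fixes every point of $Go$, and hence of $T$ by minimality. Thus $G/N$ acts cocompactly on $T$ with finite stabilizers. It therefore has a free subgroup $F$ of finite index \cite{Se}. Since $T$ has infinitely many ends, $F$ is non-Abelian, and $G$ is not amenable. The preimage of $F$ in $G$ splits as $N\rtimes F$. The kernel of $F\to\mathrm{Aut}(N)$ lies in the finite group $K/N$, so it is trivial. This proves (a).

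Still assuming (b), the group $H$ preserves the lattice $N$, so its bounded subsets are finite. A bound on $d(\lambda v,\lambda w)$ thus confines $s(v)^{-1}s(w)$ to finitely many cosets $gK$, and hence to finitely many cosets $gA$. This bounds $d(s(v)o,s(w)o)$ and proves (c).

Finally, $\lambda$ is bounded on $Ko$ by \eqref{equiv}, so (c) implies (b).
\end{proof}

\subsection{Folded Groups}

A {\bf halfspace} is one of the two sides of an edge of $T$.

\begin{lemma}\label{folded}
Let $G$ be folded. For every halfspace $U$ and every $\gamma\in H$ there is $g\in G$ with $h(g)=\gamma$ and $go\in U$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of ends at which an orbit $Kv$ accumulates. It does not depend on $v$, and it is $G$-invariant because $K$ is normal. It is nonempty by Lemma \ref{proper}, and it is not a single point by Lemma \ref{parabolic}. The lines joining points of $\Lambda$ form an invariant subtree, which must be $T$. So $U$ contains a ray to a point of $\Lambda$, and hence meets every $K$-orbit. Apply this to the orbit $h^{-1}(\gamma)o$.
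\end{proof}

We need this in a uniform version, which we state for rooted trees. Descendants of a vertex are understood to be distinct from it.

\begin{defn}
Let $Y$ be a subset of a pseudometric space $Z$.
\begin{itemize}
\item $Y$ is {\bf uniformly connected} if there is $c$ such that for every $R$ there is $\ell$ with the following property. Any two points of $Y$ within $R$ of each other are joined by a sequence in $Y$ with at most $\ell$ steps, each of length at most $c$.
\item Let $\mu$ be a Lipschitz map from a rooted tree into a bounded neighborhood of $Y$. It has {\bf directed path lifting along $Y$} if there is $C$ such that for every $R$ there is $r$ with the following property. Whenever $y\in Y$ and $d(\mu v,y)\le R$, some descendant $w$ of $v$ has $d(v,w)\le r$ and $d(\mu w,y)\le C$.
\end{itemize}
\end{defn}

Directed path lifting is unaffected by moving $\mu$ a bounded distance, or by replacing $Y$ with a set at finite Hausdorff distance.

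\begin{lemma}\label{dpl}
The set $H\subseteq\glnr$ is uniformly connected. If $G$ is folded then $\lambda$ has directed path lifting along $H$.
\end{lemma}

\begin{proof}
The $R$-ball about the identity in $H$ is precompact in $\glnr$, so it lies in the $1$-neighborhood of a finite set $\Omega_R\subseteq H$. Writing the elements of $\Omega_R$ as words in a fixed finite generating set of $H$, and using left invariance, proves the first claim.

For the second, let $y\in H$ and $d(\lambda v,y)\le R$. Choose $\gamma\in\Omega_R$ within $1$ of $\lambda(v)^{-1}y$. Let $U$ be the halfspace formed by a child of $v$ and its descendants. Then $s(v)^{-1}U$ is a side of one of the finitely many edges meeting $\Delta$. Lemma \ref{folded} gives $g$ with $h(g)=\gamma$ and $go\in s(v)^{-1}U$, and for a given $R$ finitely many elements $g$ suffice. So $w=s(v)go$ is a descendant of $v$ with $d(v,w)$ bounded in terms of $R$. By \eqref{equiv}, the distance from $\lambda(w)$ to $\lambda(v)\gamma$, and hence to $y$, is bounded independently of $R$.
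\end{proof}

\section{The Lifting Problem}\label{sec:lifting}

Call a rooted tree {\bf bushy} if it has bounded valence, every vertex has a child, and there is a bound on the lengths of the descending paths whose vertices all have only one child. Our Bass-Serre trees are bushy.

\begin{theorem}\label{lifting}
Let $Y\subseteq Z$ be uniformly connected, and let $S$ and $S'$ be bushy rooted trees. If $\mu:S\to Z$ and $\mu':S'\to Z$ have directed path lifting along $Y$, then they are quasi-isometric over $Z$.
\end{theorem}

Let $B$ be the rooted binary tree, whose vertices are the finite words in $0$ and $1$. Write $B_v$ for the subtree formed by $v$ and its descendants. The following lemma, proved at the end of the section, lets us work in $B$.

\begin{lemma}\label{binary}
If $S$ is bushy and $\mu:S\to Z$ has directed path lifting along $Y$, then so does $\mu q$ for some quasi-isometry $q:B\to S$.
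\end{lemma}

\begin{proof}[Proof of Theorem \ref{lifting}]
By the lemma we may assume $S=S'=B$. After moving $\mu$ and $\mu'$ a bounded distance, we may assume they take values in $Y$. Let $c$ be the constant from uniform connectedness. Choose a Lipschitz constant $M$ and a lifting constant $C$ valid for both maps, and an integer $r$ which works for both when $R=C+c$.

Call a sequence $y_0,\dots,y_m$ in $Y$ {\bf slow} if $d(y_i,y_j)\le c$ whenever $|i-j|\le r$.

\medskip
{\bf Lifting a slow sequence.} We claim that if $y_0,\dots,y_m$ is slow and $y_0=\mu(v)$, then there is a descending edge path $v=v_0,\dots,v_m$ with
$$d(\mu v_i,y_i)\le E:=Mr+C+2c\qquad(0\le i\le m).$$
Suppose the path has been built as far as $v_i$, where $i<m$ and $d(\mu v_i,y_i)\le C+c$. Directed path lifting extends it to a vertex $v_j$ with $i<j\le i+r$ and $d(\mu v_j,y_i)\le C$. For $i\le k\le\min(j,m)$,
$$d(\mu v_k,y_k)\le d(\mu v_k,\mu v_i)+d(\mu v_i,y_i)+d(y_i,y_k)\le E.$$
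If $j\ge m$ we stop at $v_m$. Otherwise $d(\mu v_j,y_j)\le C+c$, and we repeat. This proves the claim, and the same holds for $\mu'$. Note that $E$ does not depend on $m$.

\medskip
{\bf The reversal.} Fix $D\ge 2(E+M)$, at least as large as the distance between the images of the two roots. Call a pair of vertices $(v,v')$ {\bf matched} if $d(\mu v,\mu'v')\le D$. There is an $m\ge1$ such that any two points of $Y$ within $D$ of each other are the ends of a slow sequence $y_0,\dots,y_m$. To get one, take a sequence given by uniform connectedness, repeat each term $r$ times, and pad with further copies of the last term.

Let $(v,v')$ be matched, and choose a slow sequence $y_0,\dots,y_m$ from $\mu(v)$ to $\mu'(v')$. Lift it through $\mu$ to a path $v=v_0,\dots,v_m$. Lift the reversed sequence $y_m,\dots,y_0$ through $\mu'$ to a path $v'=v'_0,\dots,v'_m$. For $i<m$ let $w_i$ be the child of $v_i$ other than $v_{i+1}$, and put $w_m=v_m$. Define $w'_i$ in the same way. Then
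\begin{align*}
B_v&=\{v_0,\dots,v_{m-1}\}\sqcup B_{w_0}\sqcup\dots\sqcup B_{w_m},\\
B_{v'}&=\{v'_0,\dots,v'_{m-1}\}\sqcup B_{w'_m}\sqcup\dots\sqcup B_{w'_0}.
\end{align*}
Both $\mu(w_i)$ and $\mu'(w'_{m-i})$ are within $E+M$ of $y_i$. Hence \emph{each of the pairs $(w_i,w'_{m-i})$ is matched}.

\medskip
{\bf The quasi-isometry.} Start with the pair of roots, which is matched. At a matched pair $(v,v')$, set $\phi(v_i)=v'_i$ for $0\le i<m$, and then repeat the construction at each pair $(w_i,w'_{m-i})$. After $k$ rounds every vertex of depth less than $k$, in either tree, has been used. So both trees are partitioned into paths with $m$ vertices, and $\phi$ is a bijection carrying the paths of one partition to those of the other. Two paths are adjacent exactly when their images are. Thus $\phi$ and $\phi^{-1}$ are $2m$-Lipschitz. Finally,
$$d(\mu v_i,\mu'\phi v_i)\le d(\mu v,\mu'v')+2Mm\le D+2Mm. \qedhere$$
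\end{proof}

\begin{proof}[Proof of Lemma \ref{binary}]
At a vertex of $S$ with $k\ge2$ children, label the edges to the children by the words $0,\,10,\,\dots,\,1^{k-2}0,\,1^{k-1}$. Label the edge to an only child by the empty word. Let $p(v)\in B$ be the word read along the path from the root to $v$.

By bushiness, the number of letters read along a descending path is comparable to the length of the path, up to multiplicative and additive constants. Paths through different children of $v$ read words which diverge within a bounded number of letters after $p(v)$. Also, every infinite binary word is read along a descending ray, so every finite word extends by boundedly many letters to some $p(v)$. Thus $p$ is a quasi-isometry. Let $q$ be a coarse inverse.

Let $b\in B$ and $y\in Y$ satisfy $d(\mu qb,y)\le R$. Choose $v$ so that $p(v)$ is a descendant of $b$ near $b$. Then $v$ is near $qb$, so $d(\mu v,y)$ is bounded in terms of $R$. Hence $v$ has a descendant $w$ with $d(\mu w,y)\le C$ and with $d(v,w)$ bounded in terms of $R$. The word $p(w)$ extends $p(v)$, so it is a descendant of $b$, at a distance bounded in terms of $R$. Since $qp(w)$ is near $w$, the distance $d(\mu qp(w),y)$ is bounded independently of $R$.
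\end{proof}

\section{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $G$ and $G'$ are quasi-isometric. By Proposition \ref{reduction}, $L\lambda$ and $\lambda'$ are quasi-isometric over $\glnr$ for some $L$. Their images are then at finite Hausdorff distance, and so are $LH$ and $H'$. This proves (1).

It also follows that condition (c) of Lemma \ref{proper} holds for both groups or for neither, so the proper class is invariant. The parabolic class is invariant by Lemma \ref{parabolic}, since amenability is a quasi-isometry invariant. These two classes are disjoint because proper groups are not amenable, and the folded class is the complement of their union. This proves (2).

For (3), let $LH$ be at finite Hausdorff distance from $H'$. By Proposition \ref{reduction} it suffices to show that $L\lambda$ and $\lambda'$ are quasi-isometric over $\glnr$. If both groups are proper, choose for each $v\in T$ a vertex $\phi v\in T'$ with $\lambda'(\phi v)$ near $L\lambda(v)$. Both holonomies are Lipschitz and satisfy Lemma \ref{proper}(c). So $\phi$ has coarsely dense image, and each of $d(v,w)$, $d(\phi v,\phi w)$ is bounded in terms of the other. Thus $\phi$ is the required quasi-isometry.

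If both groups are folded, Lemma \ref{dpl} shows that $H'$ is uniformly connected and that $\lambda'$ has directed path lifting along $H'$. It also shows that $L\lambda$ has directed path lifting along $LH$, and hence along $H'$. Theorem \ref{lifting} completes the proof.
\end{proof}

As in \cite{W}, the answer is simplest for semi-direct products.

\begin{corollary}
Let $F$ and $F'$ be non-Abelian free groups of finite rank. Then $\Z^n\rtimes_\alpha F$ and $\Z^n\rtimes_{\alpha'}F'$ are quasi-isometric if and only if $\alpha(F)$ has a $\glnr$-conjugate at finite Hausdorff distance from $\alpha'(F')$, and both or neither of $\alpha$, $\alpha'$ are injective.
\end{corollary}

\begin{proof}
The group $\Z^n\rtimes_\alpha F$ acts on a Cayley tree of $F$, with $H=\alpha(F)$ and $K/A\cong\ker\alpha$. It is not amenable, so it is proper if $\alpha$ is injective and folded otherwise.
\end{proof}

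\end{document}
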